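\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\begin{document}
\allowdisplaybreaks
\title[$C^{*}$-algebras acting on Banach spaces]{$C^{*}$-algebras acting on Banach spaces without a complemented $l^{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\X$ be a Banach space. We prove that $B(\X)$ contains an isomorphic copy of a $C^{*}$-algebra that is not residually finite dimensional if and only if $\X$ has a complemented subspace isomorphic to $l^{2}$, and we find the optimal lower bound for the norm of such a representation. We also give criteria for all orbits to be compact. It follows that the $C^{*}$-algebras isomorphically representable on the spaces $l^{1}(J)$ are exactly the subhomogeneous ones. For every $p\neq 2$ and every $C^{*}$-algebra, we compute the best constant of a representation on the spaces $l^{p}(J)$.
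\end{abstract}
\maketitle

\section{Introduction}
Let $B(\X)$ denote the algebra of bounded operators on a Banach space $\X$. We call a $C^{*}$-algebra $\A$ {\it $C$-representable} on $\X$ if some homomorphism $\phi\colon\A\to B(\X)$ satisfies
\[\frac{1}{C}\|a\|\leq\|\phi(a)\|\leq C\|a\|,\quad a\in\A.\]
Thus $\A$ is {\it isomorphic} to a subalgebra of $B(\X)$ exactly when it is $C$-representable on $\X$ for some $C$. The algebra $\A$ is {\it residually finite dimensional} if its finite dimensional $*$-representations separate points. It is {\it subhomogeneous} if the dimensions of its irreducible $*$-representations have a finite upper bound.

By a theorem of Gardella and Thiel \cite{Gardella}, only commutative $C^{*}$-algebras are $1$-representable on an $L^{p}$ space when $p\in[1,\infty)\backslash\{2\}$. For $p\in(1,\infty)\backslash\{2\}$, Boedihardjo \cite[Theorem 2.1]{Boedihardjo} proved that every homomorphism $\phi\colon\A\to B(l^{p}(J))$ has compact orbits and that $\A/\ker\phi$ is residually finite dimensional. He deduced that residual finite dimensionality characterizes the $C^{*}$-algebras isomorphically representable on the spaces $l^{p}(J)$, and he left both statements open for $p=1$.

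Here we determine all Banach spaces for which residual finite dimensionality is forced: they are the spaces with no complemented copy of $l^{2}$ (Theorem \ref{main}). The result comes with a norm estimate that is optimal for each individual space. We also extend the compactness statement (Theorem \ref{compact}). In particular, Boedihardjo's theorem remains true for $p=1$, whereas his characterization does not: the correct condition for $p=1$ is subhomogeneity. Corollary \ref{lp} gives the best constant $C$ for every $\A$ and every $p\in[1,\infty]\backslash\{2\}$. Corollary \ref{algebraic} removes the assumption of continuity.

The argument in \cite{Boedihardjo} obtains residual finite dimensionality from compactness of orbits, which in turn rests on uniform convexity and on disjointly supported sequences in $l^{p}$. Compactness fails on many spaces covered by Theorem \ref{main}, such as $c_{0}$ and $L^{1}[0,1]$. We use instead the type decomposition of $\A^{**}$, two lifting arguments, and strong convergence of random matrices. We keep from \cite[Lemma 2.9]{Boedihardjo} the idea of producing a positive functional by maximizing the norm over an orbit. The role of finite type I algebras has a precedent in Bunce's theorem \cite{Bunce} that they are the von Neumann algebras whose preduals have the Dunford--Pettis property.

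\section{Main results and proofs}
All spaces are complex. A {\it homomorphism} is a bounded, linear and multiplicative map; it need not be unital. For $n\in\N\cup\{\infty\}$, let $l^{2}_{n}$ be the Hilbert space with orthonormal basis $(u_{k})$ of length $n$, so that $l^{2}_{\infty}=l^{2}$. Put
\[\gamma_{n}(\X)=\inf\{\|U\|\|V\|\colon\ U\colon l^{2}_{n}\to\X,\ V\colon\X\to l^{2}_{n},\ VU=I\},\]
with $\inf\emptyset=\infty$. These numbers are nondecreasing in $n$, and $\gamma_{\infty}(\X)<\infty$ if and only if $\X$ has a complemented subspace isomorphic to $l^{2}$. For a nonzero $C^{*}$-algebra $\A$, let $d(\A)\in\N\cup\{\infty\}$ be the supremum of the dimensions of its irreducible $*$-representations. A homomorphism $\phi\colon\A\to B(\X)$ {\it has compact orbits} if $\{\phi(a)x\colon\|a\|\leq 1\}$ is relatively norm compact for each $x\in\X$. We use \cite{Takesaki} for standard facts about von Neumann algebras and \cite{DJT} for type and cotype.

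\begin{theorem}\label{main}
Let $\X$ be a Banach space. Let $\A$ be a $C^{*}$-algebra. Let $\phi\colon\A\to B(\X)$ be a nonzero homomorphism.
\begin{enumerate}[(i)]
\item If $\A/\ker\phi$ is not residually finite dimensional, then $\|\phi\|\geq\gamma_{\infty}(\X)$.
\item If $n\in\N$ and $d(\A/\ker\phi)\geq n$, then $\|\phi\|\geq\gamma_{n}(\X)$.
\end{enumerate}
Both bounds are best possible for every $\X$. In particular, all $C^{*}$-algebras isomorphic to subalgebras of $B(\X)$ are residually finite dimensional if and only if $\X$ has no complemented subspace isomorphic to $l^{2}$.
\end{theorem}

\begin{theorem}\label{compact}
Let $\X$ be a Banach space. Consider the property
\begin{center}
{\rm (K)}\quad every homomorphism from a $C^{*}$-algebra into $B(\X)$ has compact orbits.
\end{center}
\begin{enumerate}[(i)]
\item $\X$ has {\rm (K)} if and only if every homomorphism $C[0,1]\to B(\X)$ has compact orbits.
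\item If $\X$ has finite cotype and no subspace isomorphic to $l^{2}$, then $\X$ has {\rm (K)}.
\item If $\X$ has nontrivial type, then $\X$ has {\rm (K)} if and only if it has no complemented subspace isomorphic to $l^{2}$.
\end{enumerate}
\end{theorem}

For $1\leq p\leq\infty$, $\frac{1}{p}+\frac{1}{q}=1$ and $n\in\N$, define
\[\kappa_{p,n}=n\,m_{p,n}\,m_{q,n},\quad\text{where}\quad m_{p,n}=\left(\frac{\Gamma(1+\frac{p}{2})\Gamma(n)}{\Gamma(n+\frac{p}{2})}\right)^{\frac{1}{p}}\text{ for }p<\infty,\quad m_{\infty,n}=1.\]
Let $\kappa_{p,\infty}=\lim_{n}\kappa_{p,n}$. Then $\kappa_{p,\infty}=\Gamma(1+\frac{p}{2})^{\frac{1}{p}}\Gamma(1+\frac{q}{2})^{\frac{1}{q}}$ for $1<p<\infty$, while
\begin{equation}\label{kappa1}
\kappa_{1,n}=\kappa_{\infty,n}=\frac{\sqrt{\pi}\,n!}{2\Gamma(n+\frac{1}{2})}\geq\frac{\sqrt{\pi n}}{2}.
\end{equation}

\begin{corollary}\label{lp}
Let $p\in[1,\infty]\backslash\{2\}$. Let $\A$ be a nonzero $C^{*}$-algebra. The infimum of the numbers $C$ such that $\A$ is $C$-representable on $l^{p}(J)$, for some set $J$, equals $\kappa_{p,d(\A)}$ if $\A$ is residually finite dimensional, and equals $\infty$ otherwise. In particular, $\A$ is isomorphic to a subalgebra of $B(l^{1}(J))$, for some set $J$, if and only if $\A$ is subhomogeneous.
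\end{corollary}

\begin{corollary}\label{algebraic}
Let $\A$ be a $C^{*}$-algebra. Let $\theta\colon\A\to B(\X)$ be an injective, linear and multiplicative map, not assumed to be bounded. If $\gamma_{\infty}(\X)=\infty$, then $\A$ is residually finite dimensional. If $\sup_{n\in\N}\gamma_{n}(\X)=\infty$, then $\A$ is subhomogeneous.
\end{corollary}

For $p\in[1,\infty)\backslash\{2\}$, the space $l^{p}(J)$ has finite cotype and contains no copy of $l^{2}$. So Theorems \ref{main}(i) and \ref{compact}(ii) contain \cite[Theorem 2.1]{Boedihardjo} and extend it to $p=1$. Theorem \ref{main}(ii) and Lemma \ref{gamma} below show that a homomorphism into $B(L^{p}(\mu))$ of norm less than $\kappa_{p,2}$ has commutative range. Since $\kappa_{p,2}>1$ for $p\neq 2$, this strengthens the theorem of Gardella and Thiel. For $p=1$ the threshold is $\kappa_{1,2}=\frac{4}{3}$, and (\ref{kappa1}) gives $d(\A/\ker\phi)\leq\frac{4}{\pi}\|\phi\|^{2}$ for every nonzero homomorphism $\phi\colon\A\to B(L^{1}(\mu))$.

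The cotype and type assumptions in Theorem \ref{compact} cannot be omitted. The algebra of convergent sequences acts on itself with a noncompact orbit and contains no copy of $l^{2}$. The algebra $L^{\infty}[0,1]$ acts with a noncompact orbit on $L^{1}[0,1]$, which has cotype $2$ and no complemented copy of $l^{2}$. For arbitrary $\X$, we do not have a criterion for (K) more explicit than Theorem \ref{compact}(i).

We now outline the proof of Theorem \ref{main}(i). After renorming $\X$, the map $\phi$ is contractive. We attach to $\phi$ a direct summand $\M_{\phi}$ of $\A^{**}$ containing $\A/\ker\phi$. Every nonzero projection of $\M_{\phi}$ carries a state $\omega$ that is close to a coefficient of $\phi$ (Lemma \ref{state}). To factor the identity of $l^{2}$ through $\X$, it is then enough to find a contraction $T\colon l^{2}\to\A$ that is almost isometric for the seminorm $\omega(a^{*}a)^{\frac{1}{2}}$ (Lemma \ref{factor}). If $\A/\ker\phi$ is not residually finite dimensional, then $\M_{\phi}$ has a summand that is properly infinite or of type $\mathrm{II}_{1}$. The first case is treated in Lemma \ref{infinite}. In the second, Lemma \ref{car} provides such a map with values in $\A^{**}$, and Lemma \ref{lift} moves it into $\A$.

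Let $\phi\colon\A\to B(\X)$ be a homomorphism. For $x\in\X$ and $x^{*}\in\X^{*}$, we regard the {\it coefficient} $f_{x^{*},x}(a)=x^{*}(\phi(a)x)$ as a normal functional on $\A^{**}$. By normality,
\begin{equation}\label{module}
f_{x^{*},x}(ba)=f_{x^{*},\phi(a)x}(b),\quad f_{x^{*},x}(ab)=f_{x^{*}\circ\phi(a),x}(b),\quad a\in\A,\ b\in\A^{**}.
\end{equation}
Hence the common kernel of all coefficients is a weak$^{*}$ closed two-sided ideal of $\A^{**}$. It equals $(1-z)\A^{**}$ for some central projection $z$. Put $\M_{\phi}=z\A^{**}$. The coefficients separate the points of $\M_{\phi}$, and $a\mapsto za$ identifies $\A/\ker\phi$ with a $C^{*}$-subalgebra of $\M_{\phi}$.

\begin{lemma}\label{state}
Let $\phi\colon\A\to B(\X)$ be a contractive homomorphism. Let $e\in\M_{\phi}$ be a nonzero projection. Let $\epsilon>0$. Then there are unit vectors $x\in\X$, $x^{*}\in\X^{*}$ and a normal state $\omega$ on $\A^{**}$ such that $\omega(e)=1$ and $\|f_{x^{*},x}-\omega\|<\epsilon$.
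\end{lemma}
\begin{proof}
Choose $y^{*}\in\X^{*}$ such that the functional $x^{*}(y)=f_{y^{*},y}(e)$ on $\X$ is nonzero, and scale $y^{*}$ so that $\|x^{*}\|=1$. By (\ref{module}), $f_{x^{*},x}(a)=f_{y^{*},x}(ea)$ for $x\in\X$ and $a\in\A$, and therefore for all $a\in\A^{**}$. Taking $a=e$ gives $f_{x^{*},x}(e)=x^{*}(x)$.

Let $0<\delta<1$ and choose a unit vector $x$ with $x^{*}(x)>1-\delta$. As $\|f_{x^{*},x}\|\leq 1$, polar decomposition gives vectors $\xi,\eta$ of norm at most $1$ in the universal representation of $\A$ with $f_{x^{*},x}(b)=\langle b\xi,\eta\rangle$. We have $\langle e\xi,\eta\rangle>1-\delta$. So the unit vector $\zeta=e\xi/\|e\xi\|$ satisfies $\langle\xi,\zeta\rangle>1-\delta$ and $\langle\zeta,\eta\rangle>1-\delta$. Thus $\xi$ and $\eta$ are within $\sqrt{2\delta}$ of $\zeta$. The state $\omega(b)=\langle b\zeta,\zeta\rangle$ satisfies $\omega(e)=1$ and $\|f_{x^{*},x}-\omega\|\leq 2\sqrt{2\delta}$. Take $\delta$ small.
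\end{proof}

\begin{lemma}\label{factor}
Let $\phi\colon\A\to B(\X)$ be a contractive homomorphism. Let $n\in\N\cup\{\infty\}$ and $0<\epsilon<\frac{1}{2}$. Let $e\in\M_{\phi}$ be a nonzero projection. Suppose that for each normal state $\omega$ on $\A^{**}$ with $\omega(e)=1$, there is a linear contraction $T\colon l^{2}_{n}\to\A$ such that
\begin{equation}\label{lower}
\omega((T\xi)^{*}T\xi)\geq(1-\epsilon)\|\xi\|^{2},\quad\xi\in l^{2}_{n}.
\end{equation}
Then $\gamma_{n}(\X)\leq(1-2\epsilon)^{-1}$.
\end{lemma}
\begin{proof}
Take $x,x^{*},\omega$ from Lemma \ref{state}, and take $T$ corresponding to $\omega$. Define linear contractions $U\colon l^{2}_{n}\to\X$ and $W\colon\X\to l^{2}_{n}$ by
\[U\xi=\phi(T\xi)x,\qquad\langle Wy,\eta\rangle=x^{*}(\phi((T\eta)^{*})y).\]
Then
\[\operatorname{Re}\langle WU\xi,\xi\rangle=\operatorname{Re}f_{x^{*},x}((T\xi)^{*}T\xi)\geq(1-2\epsilon)\|\xi\|^{2}.\]
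So $WU$ is invertible and $\|(WU)^{-1}\|\leq(1-2\epsilon)^{-1}$. Take $V=(WU)^{-1}W$.
\end{proof}

We shall use two facts about rows. First, if $\sum t_{k}t_{k}^{*}\leq 1$, then $u_{k}\mapsto t_{k}$ defines a contraction. Second, a row $(v_{1},\ldots,v_{N})$ in $\A^{**}$ with $\sum v_{k}v_{k}^{*}\leq 1$ is the strong$^{*}$ limit of a net of rows $(t_{1},\ldots,t_{N})$ in $\A$ with $\sum t_{k}t_{k}^{*}\leq 1$. This is Kaplansky's density theorem in $M_{N}(\A)$, followed by cutting down to the first row.

The next lemma is a disjointification argument in the spirit of Pfitzner \cite{Pfitzner}.

\begin{lemma}\label{infinite}
Let $e\in\A^{**}$ be a central projection such that $e\A^{**}$ is properly infinite. Let $\omega$ be a normal state with $\omega(e)=1$. Let $\epsilon>0$. Then there is a contraction $T\colon l^{2}\to\A$ such that $\omega((Tu_{k})^{*}Tu_{k})\geq 1-\epsilon$ for all $k$.
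\end{lemma}
\begin{proof}
Write $\omega(b)=\langle b\zeta,\zeta\rangle$ in the universal representation. Choose $v_{1},v_{2},\ldots\in\A^{**}$ with $v_{k}^{*}v_{k}=e$ and $v_{j}^{*}v_{k}=0$ for $j\neq k$. Each $\zeta_{k}=v_{k}\zeta$ is a unit vector.

We claim that for every infinite $L\subset\N$ and every $\delta>0$, there are $k\in L$, a positive contraction $b\in\A$ and an infinite $L'\subset L$ such that
\[\|(1-b)\zeta_{k}\|<\delta\quad\text{and}\quad\|b\zeta_{l}\|<\delta\text{ for all }l\in L'.\]
Indeed, take a finite $F\subset L$ with $|F|>\delta^{-2}$. Approximating the row of projections $(v_{k}v_{k}^{*})_{k\in F}$ by a row $(t_{k})_{k\in F}$ in $\A$, we get positive elements $c_{k}=t_{k}t_{k}^{*}$ with $\sum_{k\in F}c_{k}\leq 1$ and $\|(1-c_{k})\zeta_{k}\|<\delta$. For each $l\in L$ we have $\sum_{k\in F}\|c_{k}\zeta_{l}\|^{2}\leq 1$, so $\|c_{k}\zeta_{l}\|<\delta$ for some $k\in F$. One $k$ works for infinitely many $l$, and the claim follows with $b=c_{k}$.

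Fix $0<\delta<\frac{1}{2}$ with $(1-2\delta)^{2}\geq 1-\epsilon$. Repeated use of the claim gives indices $k_{j}$ and positive contractions $b_{j}\in\A$ such that
\[\|(1-b_{j})\zeta_{k_{j}}\|<2^{-j}\delta,\qquad\|b_{i}\zeta_{k_{j}}\|<2^{-i}\delta\quad(i<j).\]
Put $g_{1}=1$, $g_{j+1}=g_{j}(1-b_{j}^{2})^{\frac{1}{2}}$ and $r_{j}=g_{j}b_{j}\in\A$. Since $r_{j}r_{j}^{*}=g_{j}g_{j}^{*}-g_{j+1}g_{j+1}^{*}$, we have $\sum r_{j}r_{j}^{*}\leq 1$. Since $0\leq 1-\sqrt{1-t^{2}}\leq t$ on $[0,1]$, the element $r_{j}$ is a product of $j$ contractions, the $i$th of which moves $\zeta_{k_{j}}$ by less than $2^{-i}\delta$. Hence $\|r_{j}\zeta_{k_{j}}-\zeta_{k_{j}}\|<\delta$.

By Kaplansky's theorem, there are contractions $a_{j}\in\A$ with $\|a_{j}\zeta-\zeta_{k_{j}}\|<\delta$. Then $\sum(r_{j}a_{j})(r_{j}a_{j})^{*}\leq 1$ and $\|r_{j}a_{j}\zeta\|>1-2\delta$. Take $Tu_{j}=r_{j}a_{j}$.
\end{proof}

We turn to the type $\mathrm{II}_{1}$ case. A sequence of tuples in $C^{*}$-algebras with faithful tracial states {\it converges strongly} to another such tuple if the trace and the norm of every $*$-polynomial converge. Circular elements are normalized by $\tau(c^{*}c)=1$, and $*$ denotes the reduced free product; see \cite{NS}. We need the following known results.

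\begin{lemma}[\cite{HT}, \cite{Skoufranis}; see also \cite{Pisier}]\label{strong}
Let $c$ be a circular element.
\begin{enumerate}[(i)]
\item Let $(e_{jk})$ be the matrix units of $M_{d}$. There are $y^{(i)}\in M_{d}\otimes M_{2^{i}}$ such that $((e_{jk}\otimes 1),y^{(i)})$ converges strongly, as $i\to\infty$, to the tuple $((e_{jk}),c)$ in $M_{d}*C^{*}(1,c)$.
\item If $Y^{(i)}$ converges strongly to $Y$, then $(Y^{(i)},c)$ converges strongly to $(Y,c)$, where $c$ is adjoined freely in each case.
\end{enumerate}
\end{lemma}

Part (ii) is Skoufranis's theorem. For (i), let $G_{jk}^{(i)}$, for $1\leq j,k\leq d$, be independent normalized complex Gaussian matrices of size $2^{i}$. By the theorem of Haagerup and Thorbj{\o}rnsen, they almost surely converge strongly to $*$-free circular elements $c_{jk}$. Strong convergence passes to polynomials with coefficients in $M_{d}$. The element $d^{-\frac{1}{2}}\sum e_{jk}\otimes c_{jk}$ is circular and $*$-free from $M_{d}\otimes 1$, so we may take $y^{(i)}=d^{-\frac{1}{2}}\sum e_{jk}\otimes G_{jk}^{(i)}$.

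\begin{lemma}\label{car}
Let $\mathcal{D}$ be the UHF algebra of type $2^{\infty}$. Let $\epsilon>0$. Then there are a nonzero projection $e\in\mathcal{D}$ and an operator $S\colon l^{2}\to\mathcal{D}$ such that $\|S\|<1$ and $(Su_{k})^{*}Su_{k}\geq(1-\epsilon)e$ for all $k$.
\end{lemma}
\begin{proof}
Choose $0<\rho<1$ with $(1-\rho)(1+\rho)^{-2}\geq 1-\epsilon$. Let $d_{0}$ be a power of $2$ with $6d_{0}^{-\frac{1}{2}}<\rho$. Let $e\in M_{d_{0}}$ be a rank one projection. We first check that
\begin{equation}\label{free}
\|ec^{*}ce-e\|<\rho\quad\text{in }M_{d_{0}}*C^{*}(1,c).
\end{equation}
The element $b=c^{*}c-1$ has trace $0$ and norm $3$. In the GNS space of the free product, let $Q$ be the projection onto the closed span of the reduced words whose first letter is in $C^{*}(1,c)$. By freeness, $(1-Q)b(1-Q)=0$ and $QeQ=\tau(e)Q$. So $b=Qb+(1-Q)bQ$ and $\|eQ\|=d_{0}^{-\frac{1}{2}}$. Hence $\|ebe\|\leq 6d_{0}^{-\frac{1}{2}}$, which proves (\ref{free}).

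We now construct powers of two $d_{0}<d_{1}<\cdots$, with the unital inclusions $M_{d_{n}}\subset M_{d_{n+1}}$, and elements $y_{k}\in M_{d_{k}}$, for $k\geq 1$, such that $\|ey_{k}^{*}y_{k}e-e\|<\rho$ and
\begin{equation}\label{tail}
\max_{\xi\in l^{2}_{n+1},\,\|\xi\|\leq 1}\left\|\left(\sum_{k=1}^{n}\xi_{k}y_{k}+\xi_{n+1}c\right)e\right\|^{2}<1+\rho\quad\text{in }M_{d_{n}}*C^{*}(1,c).
\end{equation}
For $n=0$, (\ref{tail}) follows from (\ref{free}). Suppose that it holds for $n$. Apply Lemma \ref{strong}(i) with $d=d_{n}$, and call the limiting circular element $c'$. By Lemma \ref{strong}(ii), for each $\xi\in l^{2}_{n+2}$,
\[\left\|\left(\sum_{k=1}^{n}\xi_{k}y_{k}+\xi_{n+1}y^{(i)}+\xi_{n+2}c\right)e\right\|\to\left\|\left(\sum_{k=1}^{n}\xi_{k}y_{k}+\xi_{n+1}c'+\xi_{n+2}c\right)e\right\|,\]
where $M_{d_{n}}$, $c'$ and $c$ are $*$-free on the right. Since $\sup_{i}\|y^{(i)}\|<\infty$, the convergence is uniform on the compact unit ball of $l^{2}_{n+2}$. Now $\xi_{n+1}c'+\xi_{n+2}c$ is $(|\xi_{n+1}|^{2}+|\xi_{n+2}|^{2})^{\frac{1}{2}}$ times a circular element $*$-free from $M_{d_{n}}$. Norms are determined by $*$-distributions because the traces are faithful. So the maximum of the square of the right side over the unit ball is the maximum in (\ref{tail}). Therefore, for large $i$, the choice $y_{n+1}=y^{(i)}$ and $d_{n+1}=2^{i}d_{n}$ gives (\ref{tail}) for $n+1$. By (\ref{free}) and strong convergence, it also gives $\|ey_{n+1}^{*}y_{n+1}e-e\|<\rho$.

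The closure of $\bigcup_{n}M_{d_{n}}$ is $\mathcal{D}$. Put $Su_{k}=(1+\rho)^{-1}y_{k}e$. Taking $\xi_{n+1}=0$ in (\ref{tail}), we get $\|S\|\leq(1+\rho)^{-\frac{1}{2}}$. Finally, $(Su_{k})^{*}Su_{k}\geq(1-\rho)(1+\rho)^{-2}e$.
\end{proof}

The following is a Lusin type theorem for operators on $l^{2}$. Its proof uses Arveson's method of gluing maps with a quasicentral approximate unit \cite{Arveson}.

\begin{lemma}\label{lift}
Let $\tau$ be a normal tracial state on $\A^{**}$, and write $\|b\|_{2}=\tau(b^{*}b)^{\frac{1}{2}}$. Let $S\colon l^{2}\to\A^{**}$ be an operator with $\|S\|<1$. Let $\delta>0$. Then there is a contraction $T\colon l^{2}\to\A$ such that $\|Tu_{k}-Su_{k}\|_{2}<\delta$ for all $k$.
\end{lemma}
\begin{proof}
We prove the following assertion. {\it If $\|S\|<1$, $Su_{k}\in\A$ for $k<n$, and $\eta>0$, then there is $S'\colon l^{2}\to\A^{**}$ such that}
\[\|S'\|<1,\quad S'u_{k}=Su_{k}\ (k<n),\quad S'u_{n}\in\A,\quad\sup_{k}\|S'u_{k}-Su_{k}\|_{2}<\eta.\]
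This suffices. Starting from $S_{0}=S$, let $S_{n}$ be obtained from $S_{n-1}$ with $\eta=2^{-n}\delta$, and put $Tu_{k}=S_{k}u_{k}$. Then $T$ agrees with $S_{n}$ on $l^{2}_{n}$, so it is a contraction into $\A$, and $\|Tu_{k}-Su_{k}\|_{2}<\delta$.

Write $s_{k}=Su_{k}$ and fix $r$ with $\|S\|<r<1$. For $a\in\A$, define $R_{a}\colon l^{2}_{n}\to\A$ by $R_{a}u_{k}=s_{k}$, for $k<n$, and $R_{a}u_{n}=a$. By the principle of local reflexivity \cite{JRZ}, the inclusion of $S(l^{2}_{n})$ into $\A^{**}$ is a pointwise weak$^{*}$ limit of maps into $\A$ that fix $S(l^{2}_{n})\cap\A$ and have norm arbitrarily close to $1$. So $s_{n}$ is in the weak$^{*}$ closure of the convex set $\{a\in\A\colon\|R_{a}\|\leq r\}$, and hence in its $\sigma$-strong closure. Choose a sequence $(a_{i})$ in this set with $\|a_{i}-s_{n}\|_{2}\to 0$.

Since $\tau$ is a trace, the bounded sequences $(b_{i})$ in $\A^{**}$ with $\|b_{i}\|_{2}\to 0$ form a closed two-sided ideal $\mathcal{J}$ of the $C^{*}$-algebra $l^{\infty}(\A^{**})$. It contains $(a_{i}-s_{n})_{i}$. Choose $\beta>0$ with $r+2\beta\sqrt{n}<1$. From a quasicentral approximate unit of $\mathcal{J}$, we can choose a positive contraction $(h_{i})\in\mathcal{J}$ such that, with $g_{i}=(1-h_{i}^{2})^{\frac{1}{2}}$,
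\[\|h_{i}(a_{i}-s_{n})h_{i}-(a_{i}-s_{n})\|<\beta,\qquad\|h_{i}s_{k}h_{i}+g_{i}s_{k}g_{i}-s_{k}\|<\beta,\]
for all $i$ and all $k\leq n$. Let $P$ be the orthogonal projection of $l^{2}$ onto $l^{2}_{n}$. Define
\[W_{i}\xi=h_{i}(R_{a_{i}}P\xi)h_{i}+g_{i}(S\xi)g_{i},\qquad S_{i}'=R_{a_{i}}P+W_{i}(I-P).\]
As $h_{i}^{2}+g_{i}^{2}=1$, we have $\|W_{i}\|\leq r$. For $k\leq n$, the two inequalities above give $\|W_{i}u_{k}-R_{a_{i}}u_{k}\|<2\beta$. Therefore $\|S_{i}'\|\leq r+2\beta\sqrt{n}<1$.

Finally, $S_{i}'u_{k}=s_{k}$ for $k<n$ and $S_{i}'u_{n}=a_{i}$. For $k>n$,
\[\|S_{i}'u_{k}-s_{k}\|_{2}=\|g_{i}s_{k}g_{i}-s_{k}\|_{2}\leq 2\|1-g_{i}\|_{2}\leq 2\|h_{i}\|_{2}.\]
So $S'=S_{i}'$ has the required properties when $i$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every contraction in $\A$ is a limit of products of two contractions, so $\|\phi\|\leq\|\phi\|^{2}$ and thus $\|\phi\|\geq 1$. The norm
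\[\|x\|'=\max\Big(\|x\|,\sup_{\|a\|\leq 1}\|\phi(a)x\|\Big)\]
satisfies $\|x\|\leq\|x\|'\leq\|\phi\|\|x\|$ and $\|\phi(a)x\|'\leq\|a\|\|x\|'$. In particular, $\gamma_{n}(\X)\leq\|\phi\|\gamma_{n}(\X,\|\cdot\|')$. So we may assume that $\phi$ is contractive, and we must show that $\gamma_{n}(\X)\leq 1$, where $n=\infty$ in part (i). Fix $0<\epsilon<\frac{1}{2}$. It is enough to verify the hypothesis of Lemma \ref{factor}.

(i) A finite von Neumann algebra of type I is a product of algebras $M_{k}(C(\Omega_{k}))$. All its $C^{*}$-subalgebras are therefore residually finite dimensional. So there is a nonzero central projection $z_{1}\in\M_{\phi}$ such that $z_{1}\A^{**}$ is properly infinite or of type $\mathrm{II}_{1}$. In each case, we find a nonzero projection $e\in\M_{\phi}$ such that every normal state $\omega$ with $\omega(e)=1$ admits a contraction $T\colon l^{2}\to\A$ with
\begin{equation}\label{diagonal}
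\omega(t_{k}^{*}t_{k})\geq 1-\frac{\epsilon}{2}\quad\text{for all }k,\quad\text{where }t_{k}=Tu_{k}.
\end{equation}
This is sufficient. For fixed $j$, the functional $\xi\mapsto\omega(t_{j}^{*}T\xi)$ is bounded on $l^{2}$, so $\omega(t_{j}^{*}t_{k})\to 0$ as $k\to\infty$. After passing to a subsequence of $(t_{k})$, we have $\sum_{j\neq k}|\omega(t_{j}^{*}t_{k})|<\frac{\epsilon}{2}$, and (\ref{lower}) follows.

Case 1: $z_{1}\A^{**}$ is properly infinite.

Take $e=z_{1}$ and apply Lemma \ref{infinite}.

Case 2: $z_{1}\A^{**}$ is of type $\mathrm{II}_{1}$.

By repeatedly halving projections, we find a unital copy of $\mathcal{D}$ in $z_{1}\A^{**}$. Choose $\eta>0$ so small that $\sqrt{1-\eta}-\sqrt{\eta}\geq\sqrt{1-\epsilon/2}$. Lemma \ref{car} gives a nonzero projection $e\leq z_{1}$ and $S\colon l^{2}\to\A^{**}$ with $\|S\|<1$ and $(Su_{k})^{*}Su_{k}\geq(1-\eta)e$.

Let $\omega$ be a normal state with $\omega(e)=1$. Let $E$ be the center-valued trace of $z_{1}\A^{**}$. Then $\tau(b)=\omega(E(z_{1}b))$ is a normal tracial state on $\A^{**}$. Let $z_{2}\leq z_{1}$ be the support of the restriction of $\omega$ to the center. If $b\geq 0$ and $\tau(b)=0$, then $E(z_{2}b)=0$, so $z_{2}b=0$ and $\omega(b)=0$. By weak$^{*}$ compactness of bounded sets of positive elements, there is therefore $\delta>0$ such that $\omega(b^{*}b)<\eta$ whenever $\|b\|\leq 2$ and $\|b\|_{2}<\delta$. Let $T$ be given by Lemma \ref{lift} for this $\delta$. The triangle inequality for the seminorm $\omega(b^{*}b)^{\frac{1}{2}}$ yields $\omega(t_{k}^{*}t_{k})^{\frac{1}{2}}\geq\sqrt{1-\eta}-\sqrt{\eta}$, which implies (\ref{diagonal}).

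(ii) The algebra $\M_{\phi}$ contains $n$ nonzero, mutually orthogonal, equivalent projections. Otherwise, the type decomposition would make it a direct sum of algebras $M_{k}(C(\Omega_{k}))$ with $k<n$, and its subalgebra $\A/\ker\phi$ would have only irreducible representations of dimension less than $n$. So there are a nonzero projection $e\in\M_{\phi}$ and $v_{1},\ldots,v_{n}\in\M_{\phi}$ with $v_{k}^{*}v_{k}=e$ and $v_{j}^{*}v_{k}=0$ for $j\neq k$. Let $\omega$ be a normal state with $\omega(e)=1$. Approximate the row $(v_{k})$ by a row $(t_{k})$ in $\A$ with $\sum t_{k}t_{k}^{*}\leq 1$, so closely that the matrix $(\omega(t_{j}^{*}t_{k}))$ is within $\epsilon$ of the identity matrix. Then $Tu_{k}=t_{k}$ satisfies (\ref{lower}).

For the remaining assertions, let $U\colon l^{2}_{n}\to\X$ and $V\colon\X\to l^{2}_{n}$ satisfy $VU=I$. Then $a\mapsto UaV$ is a homomorphism from $B(l^{2}_{n})$ into $B(\X)$, and
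\begin{equation}\label{UV}
\frac{\|a\|}{\|U\|\|V\|}\leq\|UaV\|\leq\|U\|\|V\|\|a\|.
\end{equation}
Since $d(B(l^{2}_{n}))=n$ and $B(l^{2})$ is not residually finite dimensional, neither bound can be improved. The last statement of the theorem follows from (i) and (\ref{UV}).
\end{proof}

For Theorem \ref{compact}, we need a criterion for weak compactness and one further lemma.

\begin{lemma}[\cite{Pfitzner}]\label{pfitzner}
Let $\A$ be a $C^{*}$-algebra. If an operator $R\colon\A\to\X$ is not weakly compact, then there are mutually orthogonal self-adjoint contractions $a_{1},a_{2},\ldots\in\A$ with $\inf_{k}\|Ra_{k}\|>0$.
\end{lemma}

\begin{lemma}\label{diffuse}
Let $\phi\colon\A\to B(\X)$ be a homomorphism such that $a\mapsto\phi(a)x$ is weakly compact for each $x\in\X$. If $\phi$ does not have compact orbits, then there is a nonzero homomorphism $\psi\colon L^{\infty}[0,1]\to B(\X)$ whose coefficients are all weak$^{*}$ continuous.
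\end{lemma}
\begin{proof}
By weak compactness, $\phi$ extends to a homomorphism $\widetilde{\phi}\colon\A^{**}\to B(\X)$ of the same norm with $x^{*}(\widetilde{\phi}(b)x)=f_{x^{*},x}(b)$; see \cite[Section 2]{Gardella}. This extension is injective on $\M_{\phi}=z\A^{**}$ and vanishes on $(1-z)\A^{**}$.

Suppose that $\M_{\phi}$ is a product of matrix algebras. Then $z$ is the weak$^{*}$ limit of the finite sums of minimal central projections of $\M_{\phi}$. Given $x\in\X$ and $\epsilon>0$, Mazur's theorem provides a convex combination $w$ of such sums with $\|\widetilde{\phi}(z-w)x\|<\epsilon$. For $\|a\|\leq 1$, we get $\|\phi(a)x-\widetilde{\phi}(aw)x\|\leq\|\phi\|\epsilon$. The vectors $\widetilde{\phi}(aw)x$ form a bounded subset of a finite dimensional space. So $\phi$ has compact orbits, contrary to assumption.

Hence $\M_{\phi}$ has a nonzero summand that either has no minimal projections or is $B(\mathcal{H})$ with $\mathcal{H}$ infinite dimensional. In both cases, there is a nonzero normal $*$-homomorphism $L^{\infty}[0,1]\to\M_{\phi}$. Compose it with $\widetilde{\phi}$.
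\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
(i) Assume that all homomorphisms $C[0,1]\to B(\X)$ have compact orbits. Let $\phi\colon\A\to B(\X)$ be a homomorphism and let $x\in\X$. Suppose that $a\mapsto\phi(a)x$ is not weakly compact. Take $(a_{k})$ from Lemma \ref{pfitzner}. Passing to positive or negative parts, we may assume that $a_{k}\geq 0$. Put $h=\sum_{k}4^{-k}a_{k}$. Choose continuous $g_{k}\colon[0,1]\to[0,1]$ with $g_{k}(t)=2^{k}\sqrt{t}$ on $[0,4^{-k}]$ and $g_{k}=0$ on $[2\cdot 4^{-k},1]$. Then $g_{k}\to 0$ weakly in $C[0,1]$. The homomorphism $g\mapsto\phi((g-g(0))(h))+g(0)I$ has compact orbits, so $\|\phi(g_{k}(h))x\|\to 0$. By orthogonality, $a_{k}=a_{k}^{1/2}g_{k}(h)$. Thus $\|\phi(a_{k})x\|\to 0$, a contradiction.

So Lemma \ref{diffuse} applies. If $\phi$ does not have compact orbits, take $\psi$ from that lemma and $y\in\X$ with $\psi(1)y\neq 0$. Let $w_{k}(t)=\exp(2\pi ikt)$. Then $\psi(w_{k})y\to 0$ weakly by the Riemann--Lebesgue lemma, while $\|\psi(1)y\|\leq\|\psi\|\|\psi(w_{k})y\|$. So the restriction of $\psi$ to $C[0,1]$ does not have compact orbits, again a contradiction. The converse is trivial.

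(ii) We use the familiar method of finding Rademacher functions in a Banach lattice of finite cotype. Suppose that $\X$ has finite cotype and fails (K). For $a_{k}$ as in Lemma \ref{pfitzner}, all sums $\sum_{k\leq n}\pm a_{k}$ are contractions. So finite cotype forces every operator from a $C^{*}$-algebra into $\X$ to be weakly compact. Let $\psi$ be given by Lemma \ref{diffuse}. Choose $x\in\X$, $x^{*}\in\X^{*}$ and a nonzero $\rho\in L^{1}[0,1]$ with
\[x^{*}(\psi(f)x)=\int_{0}^{1}f\rho\,dt,\quad f\in L^{\infty}[0,1].\]
By Maurey's theorem, every operator from $C[0,1]$ into a space of finite cotype is $r$-summing for some $r<\infty$ \cite[Chapter 11]{DJT}. Pietsch's domination theorem then gives a finite measure $\nu$ with $\|\psi(f)x\|^{r}\leq\int|f|^{r}\,d\nu$ for $f\in C[0,1]$. A bounded Borel function is the limit, $(\nu+dt)$-almost everywhere, of a bounded sequence of continuous functions. By weak$^{*}$ continuity of the coefficients, the inequality extends to all such functions. Its left side is unchanged if we set $f=0$ on a Lebesgue null set carrying the singular part of $\nu$. So there is $w\in L^{1}[0,1]$ with
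\begin{equation}\label{dominate}
\|\psi(f)x\|^{r}\leq\int_{0}^{1}|f|^{r}w\,dt,\quad f\in L^{\infty}[0,1].
\end{equation}
On the other hand, choosing a unimodular $g$ with $gf\rho=|f\rho|$, we get
\[\int_{0}^{1}|f\rho|\,dt=x^{*}(\psi(g)\psi(f)x)\leq\|x^{*}\|\|\psi\|\|\psi(f)x\|.\]
Let $F\subset[0,1]$ be a set of positive measure on which $w$ and $1/|\rho|$ are bounded. Let $(r_{k})$ be a sequence of independent symmetric signs on $F$ with its normalized Lebesgue measure, extended by $0$ off $F$. By the last two estimates and Khintchine's inequality, $Uu_{k}=\psi(r_{k})x$ defines an isomorphic embedding $U\colon l^{2}\to\X$.

(iii) If $\X$ has nontrivial type, then both $\X$ and $\X^{*}$ have finite cotype. Suppose that $\X$ fails (K), and keep the notation of (ii). The proof of (\ref{dominate}), applied to the operator $f\mapsto x^{*}\circ\psi(f)$ into $\X^{*}$, gives $s<\infty$ and $w'\in L^{1}[0,1]$ with $\|x^{*}\circ\psi(f)\|^{s}\leq\int|f|^{s}w'\,dt$. Choose $F$ so that $w'$ is also bounded on it. By Khintchine's inequality, $\|x^{*}\circ\psi(\sum\eta_{k}r_{k}/\rho)\|$ is at most a constant times $\|\eta\|$ for finitely supported $\eta\in l^{2}$. Hence
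\[Vy=|F|^{-1}\big(x^{*}(\psi(r_{k}/\rho)y)\big)_{k\in\N}\]
defines a bounded operator $V\colon\X\to l^{2}$, and $VU=I$. Conversely, if $VU=I$ on $l^{2}$, then the homomorphism $a\mapsto UaV$ on $B(l^{2})$ does not have compact orbits.
\end{proof}

The constants in the next lemma are classical; see \cite{GLR}. We include the short computation for complex scalars.

\begin{lemma}\label{gamma}
Let $1\leq p\leq\infty$. Let $n\in\N$. Then $\gamma_{n}(L^{p}(\mu))\geq\kappa_{p,n}$ for every measure $\mu$, and $\gamma_{n}(l^{p})=\kappa_{p,n}$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the normalized surface measure on the unit sphere of $l^{2}_{n}$. For a unit vector $\xi$, the function $\langle\xi,\cdot\rangle$ has norm $m_{p,n}$ in $L^{p}(\sigma)$.

Let $p<\infty$ and let $VU=I$ be a factorization through $L^{p}(\mu)$. Restricting to the support of the range of $U$, we may assume that $\mu$ is $\sigma$-finite. Write $(U\xi)(s)=\langle\xi,\alpha(s)\rangle$ and $Vf=\int f\beta\,d\mu$, where $\alpha\in L^{p}(\mu;l^{2}_{n})$ and $\beta\in L^{q}(\mu;l^{2}_{n})$. Averaging $\|U\xi\|^{p}$ over the sphere gives $m_{p,n}\|\alpha\|_{p}\leq\|U\|$. In the same way, $m_{q,n}\|\beta\|_{q}\leq\|V\|$, with a supremum in place of the average if $q=\infty$. Thus
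\[n=\operatorname{tr}(VU)=\int\langle\beta,\alpha\rangle\,d\mu\leq\|\alpha\|_{p}\|\beta\|_{q}\leq\frac{\|U\|\|V\|}{m_{p,n}m_{q,n}}.\]
The case $p=\infty$ follows because $\gamma_{n}(\X^{*})\leq\gamma_{n}(\X)$ and the dual of an $L^{\infty}$ space is an $L^{1}$ space.

For the upper bound, define $U\xi=\langle\xi,\cdot\rangle\in L^{p}(\sigma)$ and $Vf=n\int f(s)s\,d\sigma(s)$. Then $VU=I$ and $\|U\|\|V\|=\kappa_{p,n}$. Let $E$ be the conditional expectation of a finite partition of the sphere. Its range is isometric to a $1$-complemented subspace of $l^{p}$, and $VEU\to I$ as the mesh tends to $0$. The operators $EU$ and $(VEU)^{-1}V$ now show that $\gamma_{n}(l^{p})\leq\kappa_{p,n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lp}]
We have $\gamma_{\infty}(l^{p}(J))=\infty$. For $p\in\{1,\infty\}$, this follows from Lemma \ref{gamma} and (\ref{kappa1}). For the other $p\neq 2$, it holds because $l^{p}(J)$ contains no copy of $l^{2}$. So if $\A$ is $C$-representable on $l^{p}(J)$, then Theorem \ref{main} and Lemma \ref{gamma} show that $\A$ is residually finite dimensional and $C\geq\kappa_{p,d(\A)}$.

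Conversely, let $\A$ be residually finite dimensional and let $\kappa_{p,d(\A)}<C<\infty$. Choose a separating family of finite dimensional irreducible $*$-representations $\pi_{\lambda}\colon\A\to B(l^{2}_{n_{\lambda}})$, for $\lambda\in\Lambda$. Then $\|a\|=\sup_{\lambda}\|\pi_{\lambda}(a)\|$. Since $n_{\lambda}\leq d(\A)$ and $\kappa_{p,n}=\gamma_{n}(l^{p})$ is nondecreasing in $n\in\N$, there are factorizations $V_{\lambda}U_{\lambda}=I$ of the identity of $l^{2}_{n_{\lambda}}$ through $l^{p}$ with $\|U_{\lambda}\|\|V_{\lambda}\|\leq C$. By (\ref{UV}), the homomorphism $a\mapsto\oplus_{\lambda}U_{\lambda}\pi_{\lambda}(a)V_{\lambda}$ shows that $\A$ is $C$-representable on $l^{p}(\Lambda\times\N)$.

The last assertion holds because $\kappa_{1,\infty}=\infty$ and subhomogeneous algebras are residually finite dimensional.
\end{proof}

\begin{proof}[Proof of Corollary \ref{algebraic}]
Sinclair \cite{Sinclair} proved that a linear and multiplicative map from a $C^{*}$-algebra into a Banach algebra is bounded on some two-sided ideal whose closure has finite codimension. Let $\mathcal{I}_{0}$ be such an ideal for $\theta$, with closure $\mathcal{I}$. The restriction of $\theta$ to $\mathcal{I}_{0}$ extends to a homomorphism $\phi\colon\mathcal{I}\to B(\X)$. If $\phi(a)=0$, then $\theta(ab)=\phi(a)\phi(b)=0$ for all $b\in\mathcal{I}_{0}$. So $a\mathcal{I}=\{0\}$ and $a=0$. Thus $\phi$ is injective. By Theorem \ref{main}, $\mathcal{I}$ is residually finite dimensional under the first assumption and subhomogeneous under the second.

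The irreducible $*$-representations of $\A$ are those of the finite dimensional algebra $\A/\mathcal{I}$, together with the extensions, on the same Hilbert spaces, of those of $\mathcal{I}$. Hence both properties pass from $\mathcal{I}$ to $\A$.
\end{proof}

\end{document}
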